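\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\be{\mathbf{e}}
\def\one{\mathbf{1}}
\def\mcF{\mathcal{F}}
\def\mcR{\mathcal{R}}
\def\sm{\setminus}
\def\up{^{\uparrow}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary: 14C15, 14M25. Secondary: 52B40, 05A16.}
\keywords{Permutohedral variety, nef cone, extremal rays, Minkowski weights, Eulerian numbers.}

\title{The Number of Extremal Nef Classes on the Permutohedral Variety}
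\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the number of extremal rays of the nef cones of the $n$-dimensional permutohedral variety in every codimension $k$. Our main result says that the logarithm of this number equals the Eulerian number $A(n,k)$ up to a factor polynomial in $n$. For cycles of dimension $d=o(n/\log n)$ there are $2^{(1+o(1))n^2d^n}$ extremal rays, and in fixed codimension $k\geq2$ there are $2^{\Theta((k+1)^n)}$. It follows that, apart from the cases of divisors and curves, almost no extremal ray is generated by a product of tautological classes of matroids and nef divisors.
\end{abstract}

\maketitle

\section{Introduction}

Much of the recent interaction between matroid theory and algebraic geometry takes place on the \textit{permutohedral variety} $X_E$ of a finite set $E$. This is a smooth projective toric variety of dimension $n=|E|-1$. Its nef classes of codimension $k$ form a pointed polyhedral cone $\Nef^k(X_E)$, and Huh asked for the extremal rays of these cones \cite{Huh16}. In tropical language, they are the irreducible balanced subfans of the braid fan. We write $N(n,k)$ for their number.

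Two cases are classical. The cone $\Nef^1(X_E)$ is the cone of submodular functions modulo modular ones, and the problem of finding its rays goes back to Edmonds \cite{Edm70}. Loho, Padrol and Poullot \cite{LPP25} proved that, for large $n$,
\begin{equation}\label{eq:LPP}
2^{n-1}\leq\log_2N(n,1)\leq2^{n+1}\log_2(n+1).
\end{equation}
The rays of the cone of nef curves are the minimal balanced collections of cooperative game theory. Here $N(n,n-1)\sim2^{n^2+n+1}/(n+1)!$, as was shown independently in \cite{BZ25} and \cite{GGLM26}.

Between these two cases, the known families of extremal rays come from matroids:
\begin{itemize}
\item Huh \cite{Huh16} proved that Bergman classes of loopless matroids are extremal.
\item Stastny \cite{Sta26} proved that the non-zero tautological Chern classes \cite{BEST23} of connected matroids are extremal. This extends Nguyen's theorem on rank functions \cite{Ngu78} to all codimensions.
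\end{itemize}
Stastny also reports that many extremal rays are products of tautological classes when $n$ is small. We are not aware of an earlier determination of the growth of $N(n,k)$ for any $k$ with $2\leq k\leq n-2$. This leads to the question addressed here:
\begin{center}
\textit{How many extremal rays does $\Nef^k(X_E)$ have,\\ and what share of them can be built from matroids and divisors?}
\end{center}
Let $A(n,k)$ be the number of permutations of $n$ letters with $k$ descents. Our first main result covers all codimensions at once.

\begin{mainthm}\label{thm:all}
There is an absolute constant $C$ such that, for all $1\leq k\leq n-1$,
\[
n^{-C}A(n,k)\ \leq\ \log_2N(n,k)\ \leq\ n^{C}A(n,k).
\]
\end{mainthm}

In the middle codimension, $\log_2N(n,k)$ is therefore $n!$ up to a polynomial factor. For comparison, there are at most $2^{2^{n+1}}$ matroids on $E$. When the dimension of the cycles is small, we determine the logarithm asymptotically.

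\begin{mainthm}\label{thm:dim}
Let $1\leq d\leq n/(600\log n)$ and put $b=n/d$. Then, with an absolute implied constant,
\[
\log_2N(n,n-d)=\Bigl(1+O\Bigl(\frac{\log b}{b}\Bigr)\Bigr)\,n^2d^{\,n}.
\]
\end{mainthm}

Together, these theorems answer the second half of the question. For $2\leq k\leq n-2$, products of nef divisors and tautological classes of arbitrary matroids generate only $N(n,k)^{o(1)}$ of the extremal rays, see Corollary~\ref{cor:products}.

Theorem~\ref{thm:all} rests on a structural statement. Nef classes are non-negative Minkowski weights, and they have deletions and contractions, just as matroids do. Consider the polytope
\[
P^k(E)=\{y\in\MW^k(E)\mid0\leq y\leq1\}
\]
of Minkowski weights of codimension $k$ with all values in $[0,1]$.

\begin{mainthm}\label{thm:minor}
Let $k\geq1$ and $|E_0|\geq k+3$, and let $\widetilde E\supset E_0$ have eleven more elements. Then the cone over $P^k(E_0)$ is a linear image of a face of $\Nef^k(X_{\widetilde E})$. Every vertex of $P^k(E_0)$, and in particular every Minkowski weight with values in $\{0,1\}$, is a minor of a generator of an extremal ray of $\Nef^k(X_{\widetilde E})$.
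\end{mainthm}

Thus every balanced subfan with unit weights, however reducible, occurs inside an irreducible one on a slightly larger ground set. In Section~\ref{sec:codim} we use this to remove the polynomial factor from Theorem~\ref{thm:all} in fixed codimension.

\begin{mainthm}\label{thm:codim}
For fixed $k\geq2$ and $n\to\infty$, we have $\log_2N(n,k)=\Theta\bigl((k+1)^n\bigr)$.
\end{mainthm}

\section{Preliminaries}

\subsection*{Words and Minkowski weights}
We use real coefficients, and $\log$ is the natural logarithm. We abbreviate $B\cup\{x\}$ and $B\sm\{x\}$ to $B+x$ and $B-x$, and $\be_S$ is the indicator vector of $S$.

A \textit{word} on $E$ is an ordered partition $\sigma=B_1|\cdots|B_r$ of $E$ into non-empty blocks. Its \textit{codimension} is $|E|-r$, its \textit{type} is $(|B_1|,\dots,|B_r|)$, and its \textit{flag} consists of the sets $F_j=B_1\cup\cdots\cup B_j$ for $0\leq j\leq r$. An element that forms a block on its own is a \textit{singleton}. Words of codimension $k$ index the cones of codimension $k$ in the fan of $X_E$, and hence the $k$-dimensional torus orbit closures $V(\sigma)\cong\prod_jX_{B_j}$.

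Fix $k$. A \textit{node} $\nu$ is a word of codimension $k+1$ with a marked block $B$ of size at least two. For $\emptyset\neq S\subsetneq B$, let $\nu[S]$ be the word obtained on replacing $B$ by $S|B\sm S$. A real function $w$ on words of codimension $k$ is \textit{balanced at $\nu$} if
\begin{equation}\label{eq:bal}
\sum_{\emptyset\neq S\subsetneq B}w(\nu[S])\,\be_S\in\RR\be_B.
\end{equation}
The functions that are balanced at all nodes form the space $\MW^k(E)$ of \textit{Minkowski weights}. By \cite{FS97}, sending a class $\xi$ to the function $\sigma\mapsto\int\xi\cdot[V(\sigma)]$ identifies $\CH^k(X_E)$ with $\MW^k(E)$. By \cite{FMSS95}, it identifies $\Nef^k(X_E)$ with the cone of non-negative weights. We use both identifications freely.

The toric divisors $x_F$ are indexed by the sets $\emptyset\neq F\subsetneq E$. The space $\CH^k(X_E)$ has dimension $A(|E|,k)$. It is spanned by the products $x_\mcF=\prod_{F\in\mcF}x_F$, where $\mcF$ is a chain of $k$ such sets.

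\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A function that depends only on the type is a Minkowski weight. In particular, so is the constant function $\one$.
\item If $w$ is balanced at $\nu$ and $w(\nu[S])=0$ whenever $|S|\neq1$, then $w(\nu[\{x\}])$ does not depend on $x\in B$. The same holds with complements in place of singletons.
\item If $w\in\MW^k(E)$ vanishes on all words in which $e$ is not a singleton, then moving the singleton $e$ to another position does not change $w$.
\item Swapping two adjacent singletons does not change the value of a Minkowski weight.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the sum in \eqref{eq:bal} is invariant under permutations of $B$. Part (2) is immediate. For (3) and (4), take a node whose marked block contains $e$, respectively has two elements. Only two complementary sets contribute to \eqref{eq:bal}, so their weights agree.
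\end{proof}

\subsection*{Minors and pullbacks}
The \textit{deletion} and \textit{contraction} of $w\in\MW^k(E+e)$ are the elements of $\MW^k(E)$ given by
\[
(w\sm e)(\sigma)=w(\sigma|e),\qquad(w/e)(\sigma)=w(e|\sigma).
\]
They are the restrictions of $w$ to the toric divisors indexed by $E$ and by $\{e\}$. These operations preserve nefness, and they commute by Lemma~\ref{lem:basic}(4). A \textit{minor} of $w$ is the result of a sequence of them.

For $E'\subset E$ and $w\in\MW^k(E')$, the \textit{pullback} $w\up\in\MW^k(E)$ has the value $w(\sigma|_{E'})$ at $\sigma$ if all elements of $E\sm E'$ are singletons of $\sigma$, and the value $0$ otherwise. Balancing is inherited from $w$ when $B\subset E'$. When $B$ contains some $e\notin E'$, only $\{e\}$ and $B-e$ contribute to \eqref{eq:bal}, and they have equal weights.

\subsection*{Cones and polytopes}
Suppose a linear map sends a face of a pointed polyhedral cone $K$ onto a pointed cone $K'$. Then every extremal ray of $K'$ is the image of an extremal ray of $K$. This is how all our lower bounds are transferred to nef cones. We also need the following inequality.

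\begin{theorem}[Figiel, Lindenstrauss and Milman \cite{FLM77}]\label{thm:FLM}
There is an absolute constant $c>0$ such that $\log v\cdot\log f\geq cD$ for every centrally symmetric polytope of dimension $D\geq1$ with $v$ vertices and $f$ facets.
\end{theorem}

\subsection*{Eulerian numbers}
See \cite{Pet15} for the following facts. The sequence $A(m,0),\dots,A(m,m-1)$ is symmetric and log-concave, and
\begin{equation}\label{eq:rec}
A(m+1,k)=(k+1)A(m,k)+(m+1-k)A(m,k-1).
\end{equation}
Worpitzky's identity reads $j^m=\sum_{i\geq0}\binom{m+i}{i}A(m,j-1-i)$ for $j\geq1$. Since $\binom{m+i}{i}\leq(m+1)\binom{m+i-1}{i-1}$ for $i\geq1$, it gives
\begin{equation}\label{eq:worp}
j^m-(m+1)(j-1)^m\leq A(m,j-1)\leq j^m.
\end{equation}

\section{Proof of the main results}

The upper bounds follow from linear algebra. For the lower bounds we use two constructions, depending on the dimension $d=n-k$.
\begin{enumerate}[label=(\Roman*)]
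\item For large $d$, we spend a bounded number of elements to express inequalities between Minkowski weights as faces of a nef cone. This gives Theorem~\ref{thm:minor}, and Theorem~\ref{thm:FLM} then supplies many rays.
\item For small $d$, each element spent costs too much. We choose instead a minimal solution of \eqref{eq:bal} at almost every node, and tie these solutions together along a tree. This gives Theorem~\ref{thm:dim}.
\end{enumerate}

\subsection*{Part I}
In this part $k\geq1$, and all ground sets have more than $k$ elements. Every word of codimension $k$ has a block of size at least two. An element is \textit{initial} in the word if it comes before all such blocks, \textit{final} if it comes after all of them, and \textit{inner} otherwise. Let $w\in\MW^k(E+e)$. By Lemma~\ref{lem:basic}(4), the value $w(\sigma)$ equals $(w/e)(\sigma|_E)$ if $e$ is initial, and $(w\sm e)(\sigma|_E)$ if $e$ is final.

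Let $G$ be a set containing all non-singleton blocks of $\sigma$. We denote by $\kappa_{\sigma,G}$ the pullback of the indicator function of the type of $\sigma|_G$. It is a nef class with value $1$ at $\sigma$.

The first lemma prescribes a deletion and a contraction at the same time. For divisors, this idea is the starting point of \cite{LPP25}.

\begin{lemma}\label{lem:interp}
Let $u\in\MW^k(E)$ and $e\notin E$. There is $z\in\MW^k(E+e)$ with $z\sm e=0$ and $z/e=u$ such that $z(\sigma)\geq0$ whenever $e$ is inner in $\sigma$.
\end{lemma}
\begin{proof}
For $\emptyset\neq F\subsetneq E$, the divisor $x_{F+e}$ has contraction $x_F$ and deletion $0$. Both restrictions are ring homomorphisms and $k\geq1$. Hence $\prod_{F\in\mcF}x_{F+e}$ has contraction $x_\mcF$ and deletion $0$. By linearity, some $z$ satisfies the two equations.

Suppose that $e$ is inner in $\sigma$, and let $G$ be the set of inner elements of $\sigma$. The word $\sigma|_G$ begins and ends with a non-singleton block. So $e$ is inner in every word in the support of $\kappa_{\sigma,G}$, and both minors of $\kappa_{\sigma,G}$ by $e$ vanish. Add large multiples of these classes to $z$.
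\end{proof}

\begin{lemma}\label{lem:square}
Let $e,f\notin E$ be distinct. Let $\Phi$ be the face of $\Nef^k(X_{E+e+f})$ consisting of those $w$ with $w/e/f=0$ that vanish on all words in which neither $e$ nor $f$ is a singleton. Then $w\mapsto(w\sm e\sm f,\ w/e\sm f)$ maps $\Phi$ onto
\[
\{(a,y)\in\MW^k(E)^2\mid0\leq y\leq a\}.
\]
\end{lemma}
\begin{proof}
Let $w\in\Phi$, and let $\sigma$ be a word on $E+e$ in which $e$ is not a singleton. Given a block $B$ of $\sigma$, form a node $\nu$ by replacing $B$ with the marked block $B+f$, and choose $x\in B-e$. If $w(\nu[S])\neq0$, then $S$ or its complement is $\{e\}$ or $\{f\}$. Among these sets, only $\{f\}$ and $B$ separate $f$ from $x$. Comparing these two coordinates in \eqref{eq:bal} gives $w(\nu[\{f\}])=w(\nu[B])$. So $f$ can be moved across each block of $\sigma$, and $w(f|\sigma)=w(\sigma|f)$.

Thus Lemma~\ref{lem:basic}(3) applies to $w/f-w\sm f$, and the deletion and contraction of this weight by $e$ coincide. Since $w/e/f=0$, this says that
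\[
w\sm e\sm f=(w/e\sm f)+(w/f\sm e).
\]
Hence the image of $w$ satisfies $0\leq y\leq a$.

Conversely, let $0\leq y\leq a$. Lemma~\ref{lem:interp} provides $z_e$ on $E+e$ with contraction $y-a$, and $z_f$ on $E+f$ with contraction $-y$. Put $w=a\up+z_e\up+z_f\up$. Then $w\sm e\sm f=a$, $w/e\sm f=y$ and $w/e/f=0$. If neither $e$ nor $f$ is a singleton of $\sigma$, all three summands vanish at $\sigma$. If exactly one is, say $f$, then $w(\sigma)=z_e(\sigma|_{E+e})\geq0$. If both are, then with $\tau=\sigma|_E$ we have
\[
w(\sigma)\geq a(\tau)+(y-a)(\tau)-y(\tau)=0.
\]
So $w\in\Phi$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $T=T_1\sqcup\cdots\sqcup T_p$ be disjoint from $E$. Suppose that the classes $w_i\in\Nef^k(X_{E\cup T_i})$ have a common deletion $a=w_i\sm T_i$. Then there is $w\in\Nef^k(X_{E\cup T})$ with $w\sm(T\sm T_i)=w_i$ for all $i$.
\end{lemma}
\begin{proof}
Put $w'=\sum_iw_i\up-(p-1)a\up$. Call a word $\sigma$ \textit{protected} if, for some $i$, all elements of $T\sm T_i$ are final in $\sigma$. In that case $w_j\up(\sigma)=a\up(\sigma)$ for $j\neq i$, so $w'(\sigma)=w_i(\sigma|_{E\cup T_i})$. Hence $w'$ has the required deletions and is non-negative on protected words.

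Let $\sigma$ be unprotected, and let $G$ be the set of its non-final elements. No element of $G$ is final in any word in the support of $\kappa_{\sigma,G}$. So $\kappa_{\sigma,G}$ vanishes on all protected words. Adding large multiples of these classes to $w'$ gives $w$.
\end{proof}

\begin{corollary}\label{cor:box}
If $T$ is disjoint from $E$ and $|T|=2p$, then the cone
\[
C_p(E)=\{(a,y_1,\dots,y_p)\in\MW^k(E)^{p+1}\mid0\leq y_i\leq a\text{ for all }i\}
\]
is the image of a face of $\Nef^k(X_{E\cup T})$ under a map whose components are minors.
\end{corollary}
\begin{proof}
Split $T$ into pairs $T_i$. Take the face of those $w$ for which every $w\sm(T\sm T_i)$ lies in the face from Lemma~\ref{lem:square}, and apply Lemmas~\ref{lem:square} and~\ref{lem:glue}.
\end{proof}

Next we use four of the weights $y_i$ to force a minor of $a$ to be constant. As in the extremality proofs of \cite{Huh16} and \cite{Sta26}, equalities are propagated from one balancing condition to the next. Until the end of Part~I, juxtaposition of weights denotes their pointwise product.

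\begin{lemma}\label{lem:rigid}
Let $E=E_0+e$, where $e\notin E_0$ and $|E_0|\geq k+3$. There are $\chi_1,\dots,\chi_4\in\MW^k(E)$ with values in $\{0,1\}$ and the following property: if $a,a\chi_1,\dots,a\chi_4$ are Minkowski weights, then $a\sm e$ is constant.
\end{lemma}
\begin{proof}
Let $\chi_1$ be the parity of the number of singletons in odd positions, and let $\chi_2$ be the same for even positions. Both depend only on the type. Let $\chi_3$ be the pullback of $\one\in\MW^k(E_0)$.

To define $\chi_4$, fix distinct $f,g\in E_0$. For each $H$ with $\{f,g\}\subsetneq H\subsetneq E_0$, choose a non-empty set $Q_H\subset H-f-g$. For $3\leq h<|E_0|$ there are $\binom{|E_0|-2}{h-2}\geq h-2$ such sets $H$ of size $h$. We may therefore arrange that $|Q_H|$ takes each of the values $1,\dots,h-2$ on them. Put
\[
\mathcal C_H=\bigl\{\{f\},\ H-g,\ Q_H+g,\ H\sm(Q_H+f)\bigr\}.
\]
These four sets are distinct, and their indicator vectors sum to $2\be_H$.

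Words on $E_0$ of codimension $k$ have at least three blocks. Set $\psi(\sigma)=1$ if $f$ and $g$ lie in different blocks of $\sigma$, the union $H$ of these two blocks has size at least three, and the earlier of the two belongs to $\mathcal C_H$. Otherwise set $\psi(\sigma)=0$. If the marked block $B$ of a node $\nu$ contains $f$ and $g$, the sum in \eqref{eq:bal} is $2\be_B$ or $0$. If it does not, then $\psi(\nu[S])=\psi(\nu[B\sm S])$ for all $S$. So $\psi\in\MW^k(E_0)$, and we put $\chi_4=\psi\up$.

Now let $a$ be as in the statement, and let $\nu$ be a node on $E$. On the words $\nu[S]$, one of the functions $\chi_1$, $\one-\chi_1$, $\chi_2$, $\one-\chi_2$ is the indicator of $|S|=1$, and one is the indicator of $|B\sm S|=1$. By Lemma~\ref{lem:basic}(2), exchanging a singleton with an element of a neighboring block does not change $a$. For $x\in B$ and $x'\in B'$, three such exchanges give
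\begin{align*}
B\,|\,e\,|\,B'\ &\to\ B-x+e\,|\,x\,|\,B'\ \to\ B-x+e\,|\,x'\,|\,B'-x'+x\\
&\to\ B-x+x'\,|\,e\,|\,B'-x'+x.
\end{align*}
By Lemma~\ref{lem:basic}(3) applied to $a\chi_3$, the singleton $e$ can be placed between any two blocks without changing $a$. Hence $a\sm e$ depends only on the type.

Finally, $(a\sm e)\psi=(a\chi_4)\sm e$ is a Minkowski weight. Take a node $\nu$ on $E_0$ with marked block $H$ as above, and compare the coordinate $f$ in \eqref{eq:bal} with a coordinate in $Q_H$. This shows that $a\sm e$ agrees on $\nu[\{f\}]$ and $\nu[Q_H+g]$. By the choice of the sets $Q_H$, any two consecutive entries $(s,h-s)$ of a type can be replaced by $(1,h-1)$ without changing the value. These moves reduce every type to $(1,\dots,1,k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Write $\widetilde E=E\sqcup T$ with $E=E_0+e$ and $|T|=10$. Each $\chi_i$ takes only the values $0$ and $1$. So the equations $y_i=a\chi_i$ for $i=1,\dots,4$ define a face of $C_5(E)$. By Lemma~\ref{lem:rigid}, the map $(a,y_1,\dots,y_5)\mapsto(a\sm e,y_5\sm e)$ sends this face into
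\[
\{(\lambda\one,y)\mid\lambda\geq0,\ y\in\MW^k(E_0),\ 0\leq y\leq\lambda\one\},
\]
which is the cone over $P^k(E_0)$. The map is onto, since $(\lambda\one,\lambda\chi_1,\dots,\lambda\chi_4,y\up)$ is a preimage of $(\lambda\one,y)$. Both claims now follow from Corollary~\ref{cor:box}.
\end{proof}

\begin{corollary}\label{cor:large}
There is an absolute constant $c>0$ such that, for $1\leq k\leq n-13$,
\[
\frac{c\,A(n-10,k)}{n\log n}\ \leq\ \log N(n,k)\ \leq\ A(n+1,k)\,(n+1)\log(n+1).
\]
\end{corollary}
\begin{proof}
Let $|E_0|=n-10$. The polytope $P^k(E_0)$ is symmetric about its interior point $\frac12\one$. It has dimension $A(n-10,k)$ and at most $2n^n$ facets. Theorems~\ref{thm:minor} and~\ref{thm:FLM} give the lower bound. For the upper bound, each extremal ray is cut out by $A(n+1,k)-1$ equations $w(\sigma)=0$, and there are at most $(n+1)^{n+1}$ words.
\end{proof}

\subsection*{Part II}
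Now let $|E|=n+1$ and $k=n-d$. Words have $d+1$ blocks and nodes have $d$ blocks. We write $h_\nu$ for the size of the marked block of $\nu$.

\begin{proposition}\label{prop:upper}
We have $\log_2N(n,n-d)\leq n(n+1)d^n+(n+1)\log_2(d+1)$.
\end{proposition}
\begin{proof}
Express \eqref{eq:bal} by $h_\nu-1$ equations, each equating two coordinates. Each of them involves $2^{h_\nu-1}$ words. Form the matrix of all these equations, with columns indexed by words. An extremal ray is determined by its support, which is a minimal dependent set of columns. The support thus consists of an independent set $I$ and one of at most $(d+1)^{n+1}$ further columns.

A non-zero term in a non-zero maximal minor matches the columns of $I$ to distinct rows in which they occur. So $I$ can be specified by choosing, for every row, either one of its words or none. As $1+2^{h_\nu-1}\leq2^{h_\nu}$, there are at most $\prod_\nu2^{h_\nu(h_\nu-1)}$ sets $I$. The sum $\sum_\nu h_\nu(h_\nu-1)$ counts words with $d$ blocks together with an ordered pair of distinct elements in a common block. It is at most $n(n+1)d^n$.
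\end{proof}

For the lower bound, assume that $n$ is large and that $b=n/d\geq600\log n$. The \textit{profile} of a node is its type with $1$ subtracted from the marked entry. A node is \textit{typical} if all entries of its profile lie in $[0.9b,1.1b]$. A word is \textit{active} if it equals $\nu[S]$ for some typical node $\nu$. Let $K$ be the cone of non-negative functions on active words that are balanced at all typical nodes.

The next lemma lets us ignore all other nodes. It uses the triangularity of Bergman classes of nested matroids, which also underlies Hampe's basis theorem \cite{Ham17}.

\begin{lemma}\label{lem:extend}
Restriction to active words maps $\Nef^k(X_E)$ onto $K$.
\end{lemma}
\begin{proof}
The indicator function of the inactive words depends only on the type, so it is a nef class. It therefore suffices to show that every real function $a$ on active words that is balanced at typical nodes extends to a Minkowski weight.

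An active word has at most one singleton. Define its \textit{level} as the position of that singleton, or as $d+2$ if there is none. For an active word $\sigma$ with flag $(F_j)$, consider the nested matroid with rank function
\[
\rk(X)=\min_{0\leq j\leq d+1}\bigl(j+|X\sm F_j|\bigr).
\]
Each $F_j$ is a flat of rank $j$. Its Bergman class $\Delta_\sigma\in\MW^k(E)$ is $1$ on the words whose flag consists of flats, and $0$ elsewhere \cite{Huh16}.

\smallskip\noindent
\textit{Claim.} Let $\sigma$ have level $p$. Let $\sigma'$ be active of level $p'\geq p$, with flag $(F'_i)$ and $\Delta_\sigma(\sigma')=1$. Then $p'=p$, and $F'_i=F_i$ for all $i\neq p$.

\smallskip
Put $v_i=|F_i|-i$ and $v'_i=|F'_i|-i$. These sequences are weakly increasing, and they repeat a value exactly at the position of a singleton. The flat $F'_i$ has rank $i$. If $j(i)$ attains the minimum for it, then
\[
j(i)\leq i,\qquad F_{j(i)}\subset F'_i,\qquad v'_i=v_{j(i)}.
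\]
In particular, $j(i)=i$ implies $F'_i=F_i$. On the range $0\leq i<p'$ the sequence $v'_i$ increases strictly. So $j(i)$ does too, which forces $j(i)=i$ there. If $p'>p$, then $\sigma'$ would have a singleton in position $p$. Hence $p'=p$. For $i>p$ the sequence $v'_i$ increases strictly and exceeds $v'_{p}=v'_{p-1}=v_{p-1}=v_p$. So $p<j(p+1)<j(p+2)<\cdots$, and again $j(i)=i$. This proves the claim.

\smallskip
Suppose that $a\neq0$, and choose $\sigma$ in its support with the largest level $p$. If $p\geq d+1$, then $\sigma$ is the only active word of level at least $p$ in the support of $\Delta_\sigma$.

If $p\leq d$, merge the singleton of $\sigma$ with the next block and mark the result. This gives a node $\nu$ whose profile is the list of sizes of the non-singleton blocks of $\sigma$. Any typical node from which $\sigma$ arises has that same profile, so $\nu$ is typical. The words $\nu[S]$ with $|S|\geq2$ have level greater than $p$, so $a$ and $\Delta_\sigma$ vanish on them. By Lemma~\ref{lem:basic}(2), both functions are constant on the words $\nu[\{x\}]$. By the claim, these are the only active words of level at least $p$ in the support of $\Delta_\sigma$.

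In either case, subtracting $a(\sigma)\Delta_\sigma$ from $a$ shrinks the support in level $p$ and creates none in higher levels. Induction finishes the proof.
\end{proof}

We now connect the typical nodes. A \textit{link} with \textit{label} $S$ is a word $\cdots|B|S|B'|\cdots$ with $|S|\in\{1,2\}$ for which both nodes
\[
\cdots|\,\underline{B\cup S}\,|\,B'\,|\cdots\qquad\text{and}\qquad\cdots|\,B\,|\,\underline{S\cup B'}\,|\cdots
\]
are typical, the marked block being underlined. We regard the link as an edge between these two nodes. It arises from no other typical node, because $S$ would be a block of that node.

We need a spanning tree whose labels do not interfere with one another. The following lemma is a variant of a theorem of Aharoni and Berger \cite{AB06}. We include a direct proof in the manner of Haxell \cite{Hax01}.

\begin{lemma}\label{lem:conflict}
Let $\Gamma$ be a finite $4(\delta+1)$-edge-connected multigraph. Suppose that certain pairs of edges are declared to be in conflict, each edge with at most $\delta$ others. Then $\Gamma$ has a spanning tree without conflicts.
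\end{lemma}
\begin{proof}
Let $I$ be a conflict-free forest of maximum size, and assume that it is not a spanning tree. For a sequence of edges $x_1,\dots,x_t$, let $Y_l$ be the set of edges of $I$ in conflict with $x_l$, and put
\[
I_l=I\sm(Y_1\cup\cdots\cup Y_l),\qquad Z_l=\{x_1,\dots,x_l\}\cup Y_1\cup\cdots\cup Y_l.
\]
Call the sequence a \textit{run} if $Y_l\neq\emptyset$ for $l<t$, each $x_l$ joins two components of $I_{l-1}$, and no $x_l$ equals or conflicts with an edge of $Z_{l-1}$. The sets $Y_l$ of a run are disjoint.

A run with all $Y_l$ non-empty, including the empty run, can be extended. Indeed, put $y=\sum_l|Y_l|$. Then $I_t$ has at least $y+2$ components, so at least $2(\delta+1)(y+2)$ edges join different components. Since $|Z_t|\leq2y$, at most $2(\delta+1)y$ of them are excluded. Hence every run extends to one with $Y_t=\emptyset$.

Choose $I$ and a run with $Y_t=\emptyset$ so that $(|Y_1|,\dots,|Y_t|)$ is lexicographically minimal. We have $x_t\notin I$, and $I+x_t$ is conflict-free, so it contains a cycle. This cycle does not lie in $I_{t-1}+x_t$. Let $j<t$ be minimal such that the cycle contains an edge $z\in Y_j$. For $l<j$, the forests $I_l$ and $I_l+x_t-z$ have the same components. So $x_1,\dots,x_j$ is a run for the forest $I+x_t-z$, with sets $Y_1,\dots,Y_{j-1},Y_j-z$. Extending it contradicts minimality.
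\end{proof}

\begin{lemma}\label{lem:tree}
There is a tree of links that spans all typical nodes, such that each node meets at most $200$ links of the tree and their labels are pairwise disjoint.
\end{lemma}
\begin{proof}
For $d=1$ there is only one node, so let $d\geq2$. Consider a link $\cdots|B|S|B'|\cdots$ and put $U=B\cup S\cup B'$. Its images under the permutations of $U$ form a subgraph, which we call its \textit{patch}. The patch is the inclusion graph between the subsets of $U$ of sizes $|B|$ and $|B|+|S|$. It is connected and edge-transitive, and its minimum degree is at least $\binom{\lceil0.9b\rceil}{|S|}$. By a theorem of Watkins \cite{Wat70}, the connectivity of a connected edge-transitive simple graph equals its minimum degree.

Let $\Gamma$ be the graph of all links, in which each link with $|S|=1$ is replaced by $\lceil b\rceil$ parallel edges. In $\Gamma$, every patch has edge-connectivity at least $b^2/4$.

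We check that $\Gamma$ is connected. Take a typical node and an element $x$ of its marked block. Links with label $\{x\}$ move the mark to every position and preserve the profile. The sets $U$ of these links contain $x$ and cover $E$, so their symmetric groups generate that of $E$. Each of these groups preserves the connected component of the node. Hence the component contains all nodes with the given profile.

Links with $|S|=2$ join any two typical profiles that differ by shifting one unit between neighboring entries. Repeated shifts can swap two neighboring entries without leaving the typical range. So they can permute the entries, and they can move a unit from a larger entry to a smaller one. Every typical profile is thus connected to the weakly increasing one whose entries differ by at most one.

It follows that every cut of $\Gamma$ splits some patch, so $\Gamma$ has edge-connectivity at least $b^2/4$. A node meets at most $2h_\nu\lceil b\rceil+h_\nu^2\leq4b^2$ edges. Divide them into $200$ groups of size at most $b^2/50+1$. Declare two edges to be in conflict if they share a node and either lie in the same group there or have intersecting labels. Each edge is in conflict with at most $b^2/25+O(b)$ others, so Lemma~\ref{lem:conflict} applies.
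\end{proof}

A \textit{positive circuit} is a family of vectors with a unique linear relation up to scaling, in which all coefficients can be taken positive. Call $R\subset B$ \textit{central} if $|B|/3\leq|R|\leq2|B|/3$. In the next proof, reduction modulo two and complementation are used as in the count of minimal balanced collections in \cite{BZ25}.

\begin{lemma}\label{lem:local}
Let $h=|B|$ be large and $0\leq t\leq200$. Let $S_1,\dots,S_t\subset B$ be disjoint sets of size one or two, and let $v_j=\pm\be_{S_j}$. Then there are at least $2^{h^2-O(h\log h)}$ collections $\mcR$ of central sets for which $v_1,\dots,v_t$ and the vectors $\be_R$ with $R\in\mcR$ form a positive circuit in $\RR^B/\RR\be_B$.
\end{lemma}
\begin{proof}
Write $\sum_jv_j=\be_P-\be_Q$ and $B=P\sqcup Q\sqcup G\sqcup\{z,z'\}$, so that $g=|G|\geq h-402$. Split $G$ into $G_1$ and $G_2$ with sizes differing by at most one. The sets $T_1=P\cup G_1\cup\{z'\}$ and $T_2=Q\cup G_2\cup\{z'\}$ are central.

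Consider tuples $(R_1,\dots,R_g)$ of subsets of $G$ whose indicator vectors form a basis of $\FF_2^G$ with sum $\be_G$. There are $|\mathrm{GL}_g(\FF_2)|/(2^g-1)\geq2^{g^2-g-2}$ of them. In a random such tuple, each $R_l$ is uniformly distributed among the non-empty proper subsets of $G$. So it fails to be central with exponentially small probability, and at least half of the tuples consist of central sets.

Fix one of these. Its matrix has odd determinant, so $\be_{G_1}-\be_{G_2}=\sum_lc_l\be_{R_l}$ for rational numbers $c_l$ with odd denominators. Reducing modulo two gives $c_l\equiv1$, so no $c_l$ is zero. We obtain the relation
\[
\sum_jv_j+\be_{T_2}-\be_{T_1}+\sum_lc_l\be_{R_l}=0.
\]
The vectors $\be_B$, $\be_{T_2}$, $v_j$ and $\be_{R_l}$ are linearly independent, as one sees by looking first at the coordinates $z$ and $z'$. So the relation is unique up to scaling in $\RR^B/\RR\be_B$. Replace each of the sets $T_1,T_2,R_1,\dots,R_g$ that has a negative coefficient by its complement in $B$. This yields a collection $\mcR$ as required. The complemented sets are those containing $z$, so each $\mcR$ arises from at most $g!$ tuples.
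\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, fix a tree as in Lemma~\ref{lem:tree}. A link with label $S$ contributes the vector $\pm\be_S$ modulo $\be_B$ to the balancing condition at each of its two nodes. At every typical node $\nu$, choose a collection $\mcR_\nu$ as in Lemma~\ref{lem:local} for the links of the tree at $\nu$.

For $R\in\mcR_\nu$, the word $\nu[R]$ arises from no other typical node. Indeed, such a node would have $R$ or $B\sm R$ as a block, and these sets have size at most $\frac23(1.1b+1)<0.9b$.

Starting from a root of the tree, scale the positive relations so that the two coefficients of each link agree. The coefficients then define an element $a\in K$, supported on the links of the tree and the words $\nu[R]$ with $R\in\mcR_\nu$. Let $a'\in K$ have support contained in that of $a$. At each typical node, $a'$ is a multiple of $a$. The factors agree along links, so $a'$ is a multiple of $a$. Hence $a$ generates an extremal ray of $K$. Different choices of the collections give different supports. By Lemmas~\ref{lem:extend} and~\ref{lem:local},
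\[
\log_2N(n,n-d)\geq\Bigl(1-O\Bigl(\frac{\log b}{b}\Bigr)\Bigr)\sum_{\nu\text{ typical}}h_\nu(h_\nu-1).
\]

The sum counts typical nodes with an ordered pair $(x,y)$ of distinct elements in the marked block. Given $(x,y)$, deleting $x$ identifies these nodes with the maps $E-x\to\{1,\dots,d\}$ whose fibers all have size in $[0.9b,1.1b]$. By the Chernoff bound, the proportion of maps that fail this condition is at most $2d\exp(-b/300)\leq2/n$. So the sum is at least $(1-2/n)\,n(n+1)d^n$.
\end{proof}

\subsection*{Combining the two parts}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Since $N(n,k)\geq2$, we may assume that $n$ is large. Put $d=n-k$. If $d\leq n/(600\log n)$, then $A(n,k)=A(n,d-1)=(1+o(1))d^n$ by \eqref{eq:worp}, and Theorem~\ref{thm:dim} applies.

Otherwise Corollary~\ref{cor:large} applies. It remains to show that $A(m+1,k)\leq n^{O(1)}A(m,k)$ for $n-10\leq m\leq n$. Put $j=m-k$ and $j_0=\lfloor n/(700\log n)\rfloor$, so that $j\geq d-10\geq j_0$. Symmetry, log-concavity and \eqref{eq:worp} give
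\[
\frac{A(m,k-1)}{A(m,k)}=\frac{A(m,j)}{A(m,j-1)}\leq\frac{A(m,j_0)}{A(m,j_0-1)}\leq2\Bigl(1+\frac1{j_0}\Bigr)^m\leq n^{701}.
\]
Now apply \eqref{eq:rec}.
\end{proof}

The \textit{Schur classes} of a matroid are the Schur polynomials in its tautological Chern classes, and they include the Chern classes themselves. Their nefness amounts to a conjecture of Berget and Fink (see \cite[\S5]{Sta26}), which was proved by Larson and Stapledon \cite{LS26}.

\begin{corollary}\label{cor:products}
As $n\to\infty$, uniformly for $2\leq k\leq n-2$, at most $N(n,k)^{o(1)}$ extremal rays of $\Nef^k(X_E)$ are generated by products of nef divisor classes and nef Schur classes of matroids on $E$.
\end{corollary}
\begin{proof}
Products of nef classes on $X_E$ are nef by the fan displacement rule \cite{FS97}. Given an extremal product, expand each divisor factor into extremal divisors. All resulting terms are nef, so one of them generates the same ray. We may thus assume that the divisor factors are extremal.

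By \eqref{eq:LPP} and the trivial bound on the number of matroids, each of the at most $k$ factors can be chosen in $2^{O(2^n\log n)}$ ways up to scaling. So there are $2^{O(n2^n\log n)}$ such rays. On the other hand, $\log_2N(n,n-2)\sim n^22^n$ by Theorem~\ref{thm:dim}. For $2\leq k\leq n-3$ we have $A(n,k)\geq A(n,2)\sim3^n$, and Theorem~\ref{thm:all} applies.
\end{proof}

\section{Refinement in fixed codimension}\label{sec:codim}

When $k$ is fixed, each inequality defining the nef cone involves only boundedly many of the classes $x_\mcF$. This improves both bounds of Corollary~\ref{cor:large}.

\begin{lemma}\label{lem:sparse}
There is a constant $L=L(k)$ such that $\sum_\mcF|x_\mcF(\sigma)|\leq L$ for every ground set $E$ and every word $\sigma$ of codimension $k$. Here $\mcF$ runs over all chains of $k$ non-empty proper subsets of $E$.
\end{lemma}
\begin{proof}
For $c\colon2^E\to\RR$ put $[c]=\sum_F(c-\ell)(F)\,x_F$, where $\ell$ is a modular function that agrees with $c$ at $\emptyset$ and $E$. This divisor class does not depend on $\ell$. Choose $\ell$ to agree with $c$ on the whole flag $(F_j)$ of $\sigma$. The divisors that remain in the sum meet $V(\sigma)=\prod_jX_{B_j}$ transversally or not at all. So $[c]$ restricts to the sum of the classes $[c_j]$ on the factors, where $c_j(S)=c(F_{j-1}\cup S)$ for $S\subset B_j$.

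Apply this to the indicator function of a single set $F$. We see that $x_F$ restricts to zero unless $F=F_{j-1}\cup S$ with $S\subset B_j$ and $|B_j|\geq2$. There are at most $k$ such blocks, each of size at most $k+1$. So at most $k2^{k+1}$ sets $F$ contribute. Moreover, up to isomorphism, the variety $V(\sigma)$ and the restricted classes come from a finite list that depends only on $k$. Their intersection numbers are therefore bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
For the upper bound we use a volume argument familiar from $0/1$-polytopes, see \cite{FKR00}. Choose a basis of $\CH^k(X_E)$ among the classes $x_\mcF$. Its size is $D=A(n+1,k)\leq(k+1)^{n+1}$. In the dual basis, each functional $w\mapsto w(\sigma)$ is an integer vector of $\ell_1$-norm at most $L$. Let $Q$ be the convex hull of these vectors and the origin. The extremal rays of $\Nef^k(X_E)$ correspond to the facets of $Q$ through the origin.

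The volume of $Q$ is at most $(2L)^D/D!$. So a triangulation of $Q$ into lattice simplices has at most $(2L)^D$ maximal cells. Each facet of $Q$ contains a facet of one of them, whence $N(n,k)\leq(D+1)(2L)^D$.

For the lower bound, let $|E_0|=n-10$ and fix disjoint pairs $P_l=\{i_l,j_l\}\subset E_0$ for $l=1,\dots,k$. There are $M=(k+1)^{n-10-2k}$ maps $\gamma$ from the remaining elements to $\{0,\dots,k\}$. Let $\sigma_\gamma$ be a word that lists $\gamma^{-1}(0)$ as singletons, then the block $P_1$, then $\gamma^{-1}(1)$ as singletons, then $P_2$, and so on. Let $\mcF_\gamma$ be the chain whose $l$-th set consists of $i_l$ and everything before $P_l$ in $\sigma_\gamma$.

Then $x_{\mcF_\gamma}(\sigma_\gamma)=1$, since the two orbit closures meet transversally in a point. If $x_{\mcF_\gamma}(\sigma_{\gamma'})\neq0$, then each set of $\mcF_\gamma$ is comparable with each set in the flag of $\sigma_{\gamma'}$. As the $l$-th set separates $i_l$ from $j_l$, this forces $\gamma=\gamma'$.

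For any choice of signs $\varepsilon_\gamma=\pm1$, Lemma~\ref{lem:sparse} shows that $L^{-1}\sum_\gamma\varepsilon_\gamma x_{\mcF_\gamma}$ lies in the polytope $2P^k(E_0)-\one$. Hence some vertex $v$ of this polytope satisfies
\[
\sum_\gamma\varepsilon_\gamma v(\sigma_\gamma)\geq M/L.
\]
All values of $v$ lie in $[-1,1]$. By Hoeffding's inequality, a fixed $v$ satisfies this for a proportion at most $\exp(-M/(2L^2))$ of the sign choices. So $P^k(E_0)$ has at least $\exp(M/(2L^2))$ vertices, and Theorem~\ref{thm:minor} completes the proof.
\end{proof}

\section{Future directions}

Our proof gives a large constant $C$ in Theorem~\ref{thm:all}, and we have not tried to optimize it. The ratio $\log_2N(n,k)/A(n,k)$ is of constant order for fixed $k\geq2$, and it is asymptotic to $n^2$ for $n-k=o(n/\log n)$.

\begin{question}
What is the order of magnitude of $\log_2N(n,k)/A(n,k)$ when $k/n$ tends to a limit in $(0,1)$?
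\end{question}

Our constructions take no account of whether a class is represented by an irreducible subvariety. The Hodge index theorem obstructs this for some extremal balanced fans, even in the limit \cite{BH17}.

\begin{question}
How many extremal rays of $\Nef^k(X_E)$ are generated by limits of positive multiples of classes of irreducible subvarieties?
\end{question}

\end{document}
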